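\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{{\mathsf 1}}
\newcommand{\Tex}{T_{\rm ext}}
\newcommand{\St}{\mathscr S}
\newcommand{\Co}{\mathscr C}
\newcommand{\Ball}{\mathscr B}
\newcommand{\Rd}{R_{\rm dir}}
\newcommand{\Ri}{R_{\rm ind}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title[The contact process on evolving scale-free networks]
{Metastability of the contact process\\ on evolving scale-free networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Jacob, Linker and M\"orters determined the phase diagram of the contact process on
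scale-free networks in which a vertex of expected degree $k$ resamples its connections
at a rate of order $k^\eta$. We give a short and self-contained proof of their theorem,
covering the factor and preferential attachment kernels and all $\eta\in\R$ at once.
Slow extinction, metastability and the lower bounds on the metastable density come from
one space-time expansion property. The matching upper bounds come from a first moment
estimate over walks of bounded length, which replaces the hybrid supermartingale
construction of the original proof.}
\end{quote}

\medskip
\noindent\emph{MSc Classification:} Primary 05C82; Secondary 82C22.

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Jacob, Linker
and M\"orters~\cite{JLM24}. That theorem concerns the contact process with a small
infection rate~$\lambda$ on a scale-free network with power-law exponent $\tau>2$, where
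a vertex of expected degree~$k$ updates all its connections at a rate of order~$k^\eta$.
It identifies the pairs $(\tau,\eta)$ for which the infection survives for an exponentially
long time, and computes the exponent $\xi$ such that the density of infected vertices
during this time is $\lambda^{\xi+o(1)}$. The model goes back to~\cite{JM17}, the case
$\eta\ge0$ was settled in~\cite{JLM19}, and exponents for static networks were found
in~\cite{MVY13}.
\medskip

We first recall the heuristics of \cite{JM17,JLM19,JLM24}. A vertex of degree $k$ keeps
the infection for a time $T(k)$. This time is of order one unless $\lambda^2k>1$, in which
case recoveries may be undone by neighbours until an update intervenes. During the time
$T(k)$ the vertex infects some number $R(k)$ of vertices of comparable degree, either
directly or through a common neighbour. If $K$ is the smallest degree with $R(K)\ge1$,
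then the vertices of degree about~$K$, the \emph{stars}, sustain the infection, and their
infected neighbours have density of order $\lambda K^{2-\tau}$.
\medskip

The only proof we know of is spread over \cite{JLM19,JLM22,JLM24}. For the lower bounds it
treats four survival strategies separately, and local survival separately for the two
signs of~$\eta$. For the upper bounds it uses a comparison with static trees and several
supermartingales, the last of which is built on a growing oriented network governed by ten
rules. Our simplification starts from the observation that an exponent is insensitive to
moving $K$ by a small power of~$\lambda$. This leaves room for logarithmic losses and for
crude union bounds.

\begin{itemize}[leftmargin=*]
\item \emph{Lower bounds.} Two given large sets of stars fail to be joined by an infection
path, within one time window, with a probability so small that we can sum over all pairs of
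sets. The resulting expansion property does not refer to the state of the infection, so
dependence between successive windows plays no role. Expansion of the graph was used to prove
survival in \cite{GMT05,CD21} and, for the quick strategies, in~\cite{JLM22}. We apply the
idea to the relation of being joined by an infection path. The use of stars and connectors,
and the way a connector carries the infection across a recovery, are taken
from~\cite{JM17}.\smallskip

\item \emph{Upper bounds.} Below the shifted threshold the steps of an infection path cost,
on average, a power of $\lambda$ each. Only a bounded number of steps therefore needs to be
examined, and these form boundedly many shapes. We erase the excursions of the path from
vertices of degree above $\lambda^{-2}$ and bound the probability of the remaining walk by
its first moment. Summing over the traces of infection paths is a known method on static
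graphs~\cite{LMSV21,GG22}, and a shifted threshold is used in the upper bound
of~\cite{CD09}. Ignoring recoveries that might be undone is an idea of~\cite{JM17}, and
Lemma~\ref{lem:score} is a version of the master inequalities of~\cite{JLM24}.\smallskip

\item \emph{Fast extinction.} Here we keep the supermartingale method and the revealed edges
of~\cite{JLM19}, with a simpler score that works for both signs of~$\eta$.
\end{itemize}
No result of these papers is used in the proofs below.

\section{Main result}\label{sec:main}

Fix $\beta,\kappa_0>0$, $\eta\in\R$ and $\gamma\in(0,1)$, and put $\tau=1+1/\gamma$. Let $p$
be either the \emph{factor kernel} $p(x,y)=\beta (xy)^{-\gamma}$ or the \emph{preferential
attachment kernel} $p(x,y)=\beta(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$. The vertex set is
$\{1,\dots,N\}$, and at time zero each pair $\{i,j\}$ is an edge independently with probability
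$p_{ij}=1\wedge \frac1Np(\frac iN,\frac jN)$. Vertex $i$ \emph{updates} at rate
$\kappa_i=\kappa_0(N/i)^{\gamma\eta}$, and then all pairs containing it are sampled afresh
with the same probabilities. In terms of the \emph{power} $k_i=(N/i)^\gamma$ of a vertex,
\begin{equation}\label{eq:model}
p_{ij}=1\wedge\frac\beta N\,(k_i\vee k_j)(k_i\wedge k_j)^\sigma,
\qquad \kappa_i=\kappa_0k_i^\eta,
\end{equation}
where $\sigma=1$ for the factor kernel and $\sigma=\tau-2$ for the preferential attachment
kernel. In both cases $0<\sigma<\tau-1$.
\medskip

Infected vertices recover at rate one and infect each current neighbour at rate~$\lambda$.
We write $X_t(i)=1$ if $i$ is infected at time $t$ and $X_t(i)=0$ otherwise, and $\Tex$ for
the extinction time. Under $\P$ all vertices are initially infected, under $\P_i$ only $i$ is.
By self-duality the expected density of infected vertices is
\[
I_N(t):=\frac1N\sum_{i=1}^N\E X_t(i)=\frac1N\sum_{i=1}^N\P_i(\Tex>t).
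\]
We use the terminology of \cite{JLM24}.
\begin{itemize}[leftmargin=*]
\item Extinction is \emph{fast} if, for all sufficiently small $\lambda$, $\E\Tex$ grows at
most polynomially in~$N$, and \emph{ultra-fast} if it grows subpolynomially.
\item Extinction is \emph{slow} if for every $\lambda>0$ there is $\eps>0$ with
$\P(\Tex\ge e^{\eps N})\to1$.
\item There is \emph{metastability} if, for some $\eps>0$, all sequences $s_N,t_N\to\infty$
bounded by $e^{\eps N}$ satisfy $\liminf I_N(t_N)>0$ and $I_N(s_N)-I_N(t_N)\to0$. We then put
$\rho^-(\lambda)=\liminf I_N(t_N)$ and $\rho^+(\lambda)=\limsup I_N(t_N)$.
\item The \emph{metastable exponent} is $\xi$ if both $\log\rho^-(\lambda)/\log\lambda$ and
$\log\rho^+(\lambda)/\log\lambda$ tend to~$\xi$ as $\lambda\downarrow0$.
\end{itemize}
Let $\eta^+=\eta\vee0$ and $\zeta=\eta+\eta^+$. The use of $\zeta$ merges some cases that are
listed separately in~\cite{JLM24}.

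\begin{theorem}[{\cite[Theorem 1]{JLM24}}]\label{thm:main}
Let $\tau>2$ and $\eta\in\R$.
\begin{itemize}
\item[(a)] For the \textbf{factor kernel} the following holds.
\begin{itemize}
\item[(i)] If $\eta\ge\frac12$ and $\tau>3$, extinction is ultra-fast.
\item[(ii)] If $\eta\le\frac12$ and $\tau>4-\zeta$, extinction is fast.
\item[(iii)] If $\tau<3\vee(4-\zeta)$, extinction is slow, there is metastability for every
$\lambda>0$, and
\begin{equation}\label{eq:xifactor}
\xi=\begin{cases}
\frac1{3-\tau}&\text{if }\tau\le\frac52+\eta^+,\\[1mm]
2\tau-3&\text{if }\frac52\le\tau\le3\wedge(\frac52-\eta)\text{ or }3\le\tau\le2-\eta,\\[1mm]
\frac{2\tau-2-\zeta}{4-\zeta-\tau}&\text{if }\frac52+|\eta|\le\tau<4-2|\eta|,\\[1mm]
\frac\tau{4-\tau}&\text{if }3\vee(4+2\eta)\le\tau\le4+\eta,\\[1mm]
\frac{3\tau-4-\eta}{4-\eta-\tau}&\text{if }(2-\eta)\vee(4+\eta)\le\tau<4-\eta.
\end{cases}
\end{equation}
\end{itemize}
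\item[(b)] For the \textbf{preferential attachment kernel} the following holds.
\begin{itemize}
\item[(i)] If $\eta\ge\frac12$ and $\tau>3$, extinction is ultra-fast.
\item[(ii)] If $\eta<\frac12$ or $\tau<3$, extinction is slow, there is metastability for every
$\lambda>0$, and
\begin{equation}\label{eq:xipa}
\xi=\begin{cases}
2\tau-3&\text{if }\eta\le-\frac12\text{ or }\tau\le2-\eta,\\[1mm]
\frac{3\tau-4-\zeta}{4-\zeta-\tau}&\text{if }2+|\zeta|\le\tau\le\frac{8+\zeta}3,\\[1mm]
\frac{3\tau-5-\zeta}{1-\zeta}&\text{if }|\eta|<\frac12\text{ and }\tau\ge\frac{8+\zeta}3,\\[1mm]
\frac{\tau-1}{3-\tau}&\text{if }\tau<3\wedge(2+2\eta).
\end{cases}
\end{equation}
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
The longer arguments of \cite{JLM24} also give information that is not part of
Theorem~\ref{thm:main} and that we do not recover, namely criteria for general kernels and
upper bounds of the form $C\lambda^\xi$. The equality $\rho^-=\rho^+$, which we do not need,
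is proved in~\cite{DJ23}.
\end{remark}

All these exponents arise from one formula, which we now prepare.

\begin{definition}
Let $\lambda\in(0,1)$. A power $k\ge1$, or a vertex with this power, is \emph{weak} if
$\lambda^2k\le1$ and \emph{strong} otherwise. Put
\[
T(k)=1,\quad\theta(k)=\lambda\quad\text{for weak }k,\qquad
T(k)=1\vee\lambda^2k^{1-\zeta},\quad\theta(k)=\lambda\wedge k^\eta\quad\text{for strong }k,
\]
and
\[
\Rd(k)=T(k)\theta(k)k^{2+\sigma-\tau},\qquad \Ri(k)=T(k)\lambda^2k^{3-\tau},\qquad
R=\Rd\vee\Ri.
\]
\end{definition}

The function $T$ is nondecreasing, and $T(k)\ge k^{-\eta}$ for strong $k$. The rate $\theta$
accounts for the effect called depletion in~\cite{JLM24}: a strong vertex cannot infect new
strong neighbours faster than it acquires them. With the convention $x/y=\infty$ for $y\le0$,
let $\alpha_*$ be the smallest of the numbers
\begin{gather*}
\alpha_{qd}=\frac1{2+\sigma-\tau},\qquad \alpha_{qi}=\frac2{3-\tau},\\
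\alpha_{dd}=\max\Big\{2,\frac3{3+\sigma-\zeta-\tau},\frac2{3+\sigma-\tau}\Big\},\qquad
\alpha_{di}=\max\Big\{2,\frac4{4-\zeta-\tau}\Big\}.
\end{gather*}
They correspond to quick and delayed, direct and indirect spreading. Note that $\alpha_*>1$.

\begin{lemma}\label{lem:threshold}
If $\alpha>\alpha_*$, there is $c>0$ such that $R(\lambda^{-\alpha})\ge\lambda^{-c}$. If
$0<\alpha<\alpha_*$, there is $c>0$ such that $R\le\lambda^c$ on $[1,\lambda^{-\alpha}]$.
In both cases $c$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
For strong $k$ and either sign of $\eta$ we have
$T(k)\theta(k)=\lambda\vee(\lambda^3k^{1-\zeta}\wedge\lambda^2k)$. Hence $R(k)$ is the largest of
\[
\lambda k^{2+\sigma-\tau},\quad \lambda^2k^{3-\tau},\quad
\big(\lambda^3k^{3+\sigma-\zeta-\tau}\wedge\lambda^2k^{3+\sigma-\tau}\big)\one_{\{\lambda^2k>1\}},
\quad \lambda^4k^{4-\zeta-\tau}\one_{\{\lambda^2k>1\}}.
\]
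Consider a monomial $\lambda^xk^y$ with $x>0$. If $\alpha>x/y$, it is a negative power of
$\lambda$ at $k=\lambda^{-\alpha}$. If $\alpha<x/y$, it is bounded by a positive power of
$\lambda$ on $[1,\lambda^{-\alpha}]$. Apply this to each monomial above, including $\lambda^2k$.
\end{proof}

We will show that $\xi=1+(\tau-2)\alpha_*$ whenever $\alpha_*<\infty$.
Section~\ref{sec:lower} contains the lower bounds. In Section~\ref{sec:upper} we state the upper
bounds and deduce Theorem~\ref{thm:main}, and in Section~\ref{sec:proofs} we prove them.

\subsubsection*{Notation}
Unless stated otherwise, $\lambda$ is sufficiently small and $N$ is sufficiently large
given~$\lambda$. We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if
$f\lesssim g\lesssim f$. Constants $c,C>0$ may depend on the model parameters and on auxiliary
parameters $\alpha,\delta,L$, but not on $\lambda$, $N$ or the vertices involved. Constants
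$c_\lambda>0$ may also depend on $\lambda$. We put $\Lambda=\lceil\log^2\lambda\rceil$ and write
$f\lessapprox g$ if $f\le\Lambda^Cg$. A quantity is \emph{negligible} if it is eventually smaller
than every power of~$\lambda$, as is $e^{-c\Lambda}$. Finally, $\kappa_{ij}=\kappa_i\vee\kappa_j$,
and $|\cdot|$ denotes cardinality or Lebesgue measure.

\section{Survival and lower bounds for the metastable density}\label{sec:lower}

We use the graphical construction of \cite{JM17}, which consists of the following independent
objects.
\begin{enumerate}
\item Each vertex $i$ carries Poisson processes of \emph{updates}, with rate $\kappa_i$, and of
\emph{recoveries}, with rate one. Together these are the \emph{vertex marks}.
\item The updates of $i$ and $j$ cut time into the \emph{periods} of the pair $\{i,j\}$. Each
period carries a uniform label in $[0,1]$ and is \emph{open} if the label is at most $p_{ij}$.
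\item Each pair carries a Poisson process of \emph{attempts} with rate $\lambda$. An attempt in an
open period is a \emph{transmission}.
\end{enumerate}
An \emph{infection path} moves forward in time, meets no recovery of the vertex it occupies, and
may jump across a pair at a transmission of that pair. We write $(i,s)\to(j,t)$ if such a path
leads from $i$ at time $s$ to $j$ at time~$t$. A vertex is infected when it is reached by a path
from the initially infected set. The construction is stationary in time and monotone
in~$\lambda$.

Given the vertex marks, the labels and attempts of different periods are independent. Let
$\Gamma$ be a set of times meeting each period of $\{i,j\}$ in measure at most $\ell$. Given the
vertex marks, the probability that $\{i,j\}$ has no transmission in $\Gamma$ is
\begin{equation}\label{eq:transmit}
\prod_{\text{periods }J}\Big(1-p_{ij}\big(1-e^{-\lambda|J\cap\Gamma|}\big)\Big)
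\le\exp\Big(-\tfrac12p_{ij}(\lambda\wedge\ell^{-1})|\Gamma|\Big),
\end{equation}
because $1-e^{-x}\ge\frac12(x\wedge1)$. The aim of this section is the following result.

\begin{theorem}\label{thm:lower}
If $\alpha_*<\infty$, extinction is slow and there is metastability for every $\lambda>0$.
Moreover, $\rho^-(\lambda)\gtrsim\lambda^{1+(\tau-2)\alpha}$ for every $\alpha>\alpha_*$.
\end{theorem}

Fix $\alpha>\alpha_*$ and put $K=\lambda^{-\alpha}$. By Lemma~\ref{lem:threshold}, and since
$\alpha>1$, we can fix $\delta>0$ with
\begin{equation}\label{eq:super}
R(K)\ge\lambda^{-3\delta}\qquad\text{and}\qquad\lambda K\ge\lambda^{-2\delta}.
\end{equation}
We work with time windows of length $\Delta=\lambda^\delta T(K)$. The set of \emph{stars} is
$\St=\{i\colon K\le k_i<2K\}$, and its size is $n\asymp NK^{1-\tau}$. For a star $i$ we have
$p_{ij}\ge\beta K/N$ for all $j$, and $p_{ij}\ge\beta K^{1+\sigma}/N$ if $j$ is a star too.

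\begin{proposition}[Expansion]\label{prop:expansion}
With probability at least $1-e^{-c_\lambda N}$ the following holds. For every vertex $z$ and all
$A,B\subset\St$ with $|A|,|B|\ge n/4$, there is an infection path from $A$ at time~$0$ to $B$ at
time~$\Delta$ which avoids~$z$.
\end{proposition}

By a union bound it suffices to prove this for a fixed $z$. Split the \emph{connectors}
$\{j\ne z\colon k_j<2\}$ into two sets $\Co^0,\Co^1$, each of size at least $cN$.

\subsection{Local survival}

With probability at least $1-e^{-c_\lambda N}$, for every integer $m\in[0,\Delta]$ at least $cN$
connectors in $\Co^0$ have no vertex mark in $[m,m+2]$. Until the end of the proof of
Proposition~\ref{prop:expansion} we condition on vertex marks of $\Co^0$ with this property. For
a star $i$, write $s\to_it$ if $(i,s)\to(i,t)$ by a path that uses only pairs $\{i,j\}$ with
$j\in\Co^0$.

\begin{lemma}\label{lem:local}
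As $\lambda\downarrow0$ we have $\P(s\to_it)\to1$, uniformly over stars $i$, times
$0\le s\le t\le\Delta$ and large~$N$.
\end{lemma}

\begin{proof}
If $T(K)=1$, then $i$ recovers in $[0,\Delta]$ with probability at most $\lambda^\delta$.
Otherwise $\alpha>2$ and $\Delta=\lambda^{2+\delta}K^{1-\zeta}$. Then
$\chi=\Lambda^3/(\lambda^2K)$ tends to zero, and we put
\[
\psi(\ell)=\min\Big\{\ell,\frac{\chi}{\ell\wedge1}\Big\}\le\sqrt\chi.
\]
Condition on the updates of $i$, which cut $[s,t]$ into pieces. We claim that, for a piece
$[u,u+\ell]$, the relation $u\to_iu+\ell$ fails with probability at most $4\psi(\ell)$.

If $\ell\le2\sqrt\chi$, the piece contains a recovery of $i$ with probability at most
$\ell\le4\psi(\ell)$. Otherwise divide it into $\Lambda\lceil\ell\rceil$ cells of equal
length~$g$, and put $g'=\Lambda/(\lambda^2Kg)$. Since $(\ell\wedge1)/(2\Lambda)\le g\le1/\Lambda$,
we have $g'\le g$ and $g'\le\psi(\ell)$. Except on an event whose probability is at most $2g'$
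plus a negligible term,
\begin{itemize}
\item the initial and the final subinterval of length $g'$ contain no recovery of $i$, and
\item among any $\Lambda-2$ consecutive cells there is one without a recovery of $i$.
\end{itemize}
List in order the initial subinterval, the recovery-free cells other than the first and last
cell, and the final subinterval. Consecutive members $J,J'$ of this list lie in a common interval
of length one and satisfy $|J||J'|\ge gg'$. At least $cN$ connectors $j\in\Co^0$ have no vertex
mark in that interval. For each of them, independently and with probability at least
$c\lambda^2gg'K/N$, the pair $\{i,j\}$ has transmissions in the second half of $J$ and in the
first half of~$J'$. One such connector suffices to join the midpoint of $J$ to that of~$J'$. This
fails with probability at most $\exp(-c\lambda^2Kgg')=e^{-c\Lambda}$. The number of cells is
polynomial in $1/\lambda$, and negligible terms are smaller than $\chi\le\psi(\ell)$, so the claim
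follows.

The first and last piece together contribute at most $8\sqrt\chi$. Every other piece runs from an
update in $[0,\Delta]$ to the next update, so their expected total contribution is at most
\[
4\kappa_i\Delta\int_0^\infty\kappa_ie^{-\kappa_i\ell}\psi(\ell)\,\mathrm d\ell
\lesssim\kappa_i(1+\kappa_i)\Delta\,\chi\log(1/\chi)\lessapprox\lambda^\delta,
\]
where we used $\kappa_i(1+\kappa_i)\asymp K^\zeta$.
\end{proof}

For a star $i$ put
\[
\Gamma_i=\{t\in[0,\Delta]\colon 0\to_it\text{ and }t\to_i\Delta\}.
\]
Call a star $i\neq z$ \emph{good} if $|\Gamma_i|\ge0.9\Delta$ and every interval of length
$\Lambda/\kappa_i$ in $[0,\Delta]$ contains an update of~$i$. By Lemma~\ref{lem:local} we have
$\E|\Gamma_i|=(1-o(1))\Delta$, so by Markov's inequality each star $i\ne z$ is good with
probability $1-o(1)$. Given the vertex marks of $\Co^0$ these events are independent. Hence, with
probability at least $1-e^{-c_\lambda N}$, all but $n/10$ of the stars are good.

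\subsection{Direct and indirect spreading}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Condition also on the vertex marks of the stars and on all pairs between $\St$ and $\Co^0$, and
assume that all but $n/10$ of the stars are good. Any two sets of at least $n/4$ stars contain
disjoint subsets $A,B$ of at least $n/20$ good stars each. There are at most $4^n$ choices of
$(A,B)$. It therefore suffices to show that a fixed such pair fails to be joined with probability
at most $\exp(-c\lambda^{-\delta}n)$. By \eqref{eq:super} one of the following cases applies.
\smallskip

\noindent{\bf (1) The case $\Rd(K)\ge\lambda^{-3\delta}$.}
For $i\in A$ and $j\in B$, a transmission of $\{i,j\}$ in $\Gamma_i\cap\Gamma_j$ gives
$(i,0)\to(j,\Delta)$. This set has measure at least $0.8\Delta$, and \eqref{eq:transmit} applies
with $\ell=\Delta\wedge(\Lambda/\kappa_i)$. We have
$\lambda\wedge\ell^{-1}\gtrsim\theta(K)/\Lambda$, using $\Delta\le1$ if $K$ is weak. As the pairs
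are independent, the failure probability is at most
\[
\exp\Big(-cn^2\,\frac{K^{1+\sigma}}N\,\frac{\theta(K)}\Lambda\,\Delta\Big)
\le\exp\Big(-cn\,\frac{\lambda^\delta\Rd(K)}\Lambda\Big)\le\exp(-c\lambda^{-\delta}n).
\]

\noindent{\bf (2) The case $\Ri(K)\ge\lambda^{-3\delta}$.}
Put $h=1\wedge(\Delta/10)\gtrsim\lambda^\delta$ and $q=\beta\lambda K/(2N)$, so that
$qn\asymp\lambda K^{2-\tau}$ is small. Let $v\in\Co^1$. With probability at least $\frac12$ every
interval of length $1/\lambda$ in $[0,\Delta]$ contains an update of~$v$, and we condition on such
updates. Let $\Gamma_v$ be the set of $t\in[h,\Delta]$ such that $v$ has no recovery in $[t-h,t]$
and, for some $i\in A$, the pair $\{i,v\}$ has a transmission in $\Gamma_i\cap[t-h,t]$. By
\eqref{eq:transmit} and $qnh\le1$,
\[
\P(t\in\Gamma_v)\gtrsim q\sum_{i\in A}\big|\Gamma_i\cap[t-h,t]\big|
\qquad\text{for }t\in[h,\Delta].
\]
The variable $Y=q\sum_{j\in B}|\Gamma_v\cap\Gamma_j|$ therefore satisfies $Y\le qn\Delta$ and
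\[
\E Y\gtrsim q^2\sum_{i\in A}\sum_{j\in B}\int_0^h
\big|(\Gamma_i+u)\cap\Gamma_j\cap[h,\Delta]\big|\,\mathrm du\gtrsim q^2n^2h\Delta,
\]
as the integrand is at least $0.7\Delta$. A transmission of $\{v,j\}$ in $\Gamma_v\cap\Gamma_j$,
for some $j\in B$, joins $A$ to~$B$. Since $A$ and $B$ are disjoint, \eqref{eq:transmit} shows
that one occurs with probability at least $\E[1-e^{-Y}]\ge\E Y/(1+qn\Delta)$. These events are
independent for different $v\in\Co^1$. The failure probability is thus at most
\[
\exp\Big(-cN\frac{q^2n^2h\Delta}{1+qn\Delta}\Big)
\le\exp\Big(-cnh\min\big\{\lambda^\delta\Ri(K),\lambda K\big\}\Big)
\le\exp(-c\lambda^{-\delta}n).\qedhere
\]
\end{proof}

\subsection{Slow extinction and metastability}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eps=c_\lambda/2$, with $c_\lambda$ from Proposition~\ref{prop:expansion}. Let $Z_s^z$ be the
set of stars from which, at time $s$, there starts an infection path that avoids $z$ and has
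duration $e^{\eps N}$. We claim that, for every $s\ge0$,
\begin{equation}\label{eq:core}
\P\big(|Z_s^z|\ge\tfrac34n\text{ for all }z\big)\to1\qquad\text{as }N\to\infty.
\end{equation}
By stationarity and a union bound, with high probability the expansion property holds in each of
$\lceil e^{\eps N}/\Delta\rceil$ consecutive windows starting at time~$s$. If $B$ contains at least
$n/4$ stars, then in each window fewer than $n/4$ stars have no path to $B$ avoiding~$z$. Backward
induction from $B=\St$ gives \eqref{eq:core}. By monotonicity \eqref{eq:core} remains true, with
the same $\St$ and $\eps$, for every infection rate $\lambda'\ge\lambda$. Hence extinction is slow.
\smallskip

\emph{The density.} Put $h=\frac1{10}$ and fix a vertex $z$. With probability $e^{-h}-o(1)$ the
vertex $z$ and at least $n/2$ stars in $Z_h^z$ have no recovery in $[0,h]$. This event is
determined by the vertex marks and the pairs not containing~$z$. Given these, by
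\eqref{eq:transmit}, there is a transmission in $[0,h]$ between $z$ and one of those stars with
probability at least $1-\exp(-c\lambda Kn/N)$. Hence
$\P_z(\Tex>e^{\eps N})\gtrsim\lambda K^{2-\tau}$ uniformly in $z$, and so
\begin{equation}\label{eq:density}
I_N(e^{\eps N})\gtrsim\lambda K^{2-\tau}=\lambda^{1+(\tau-2)\alpha}.
\end{equation}

\emph{Metastability.} Fix any infection rate $\lambda'\ge\lambda$. Since $I_N$ is nonincreasing and
\eqref{eq:density} persists, it suffices to prove
\begin{equation}\label{eq:meta}
\lim_{t\to\infty}\limsup_{N\to\infty}\max_i\P_i\big(t<\Tex\le e^{\eps N}\big)=0.
\end{equation}
Choose $H>h$, independent of $N$, such that with probability at least $0.8$ a given star updates in
$(0,H-h)$ and has no recovery in $[H-h,H]$. Fix an integer $m$. For $r=1,2,\dots$, as long as the
infection is alive at time $(r-1)H$, we perform the following trial. Let $z$ be the smallest vertex
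infected at that time. Let $W$ be the set of stars other than $z$ that update in
$((r-1)H,rH-h)$ and have no recovery in $[rH-h,rH]$. Let $F$ be the set of $j\in W$ such that
$\{z,j\}$ has an attempt in $[rH-h,rH]$ and the period of the first such attempt has label at most
$\beta/N$. Such a period is open. The trial \emph{succeeds} if $|F|\ge m$ and $z$ has no recovery
in $[(r-1)H,rH]$. In that case all of $F$ is infected at time~$rH$.

The periods examined in the trial begin after time $(r-1)H$. Condition on the past up to that time,
on all vertex marks and on all pairs not containing~$z$. Then $W$ and $Z^z_{rH}$ are determined,
and $F$ contains each element of $W$ independently with probability $(1-e^{-\lambda'h})\beta/N$.
This has two consequences.
\begin{itemize}[leftmargin=*]
\item With high probability $|W|\ge\frac34n$. So, given the past, the trial succeeds with
probability at least some $q_m>0$ that does not depend on $N$.
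\item Given success and $|F|$, the set $F$ is a uniform subset of $W$. By \eqref{eq:core} we have
$|Z^z_{rH}\cap W|\ge|W|/2$ with high probability, and then $F$ misses $Z^z_{rH}$ with conditional
probability at most $2^{-m}$.
\end{itemize}
If a successful trial has $F\cap Z^z_{rH}\neq\emptyset$, then $\Tex>e^{\eps N}$. Considering the
first success among $r_0$ trials, we get, uniformly in $i$ as $N\to\infty$,
\[
\P_i\big(r_0H<\Tex\le e^{\eps N}\big)\le(1-q_m)^{r_0}+2^{-m}+o(1).
\]
Letting $r_0\to\infty$ and then $m\to\infty$ proves \eqref{eq:meta}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Theorem~\ref{thm:lower} is complemented by the following two results.

\begin{theorem}\label{thm:upper}
Let $1<\alpha<\alpha_*<\infty$. For every sufficiently small $\delta>0$,
\[
\rho^+(\lambda^{1+\delta})\lessapprox\lambda^{1+(\tau-2)\alpha}.
\]
\end{theorem}

\begin{theorem}\label{thm:fast}
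Consider the factor kernel with $\tau>3\vee(4-\zeta)$, or the preferential attachment kernel with
$\eta\ge\frac12$ and $\tau>3$. For all sufficiently small $\lambda$,
\[
\E\Tex\lesssim N^{\gamma(1-\zeta)^+}\log N.
\]
\end{theorem}

\begin{remark}
For $\eta<0$ the bound of Theorem~\ref{thm:fast} matches, up to logarithmic factors, the lower
bound in \cite[Lemma~2]{JLM24}. For small $\lambda$ this identifies the exponent of the extinction
time as $\gamma(1-\eta)$, a question raised in the remark following that lemma.
\end{remark}

Before proving these results we deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:fast} gives (a)(i),
(a)(ii) and (b)(i). The hypotheses of (a)(iii) and (b)(ii) say precisely that $\alpha_*<\infty$.
Under them Theorem~\ref{thm:lower} gives slow extinction and metastability. Letting
$\delta\downarrow0$ and $\alpha\to\alpha_*$ in Theorems~\ref{thm:lower} and~\ref{thm:upper} gives
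\begin{equation}\label{eq:xi}
\xi=1+(\tau-2)\alpha_*.
\end{equation}
It remains to evaluate $\alpha_*$. Write $D=4-\zeta-\tau$.

\subsection*{Application to the factor kernel}
Here $\alpha_{qd}=\frac1{3-\tau}\le\alpha_{qi}$, and
\[
\alpha_{dd}\wedge\alpha_{di}=\max\Big\{2,\ \frac3D,\ \frac2{4-\tau}\wedge\frac4D\Big\}.
\]
If $\tau\le\frac52+\eta^+$, then $\alpha_{qd}\le2\vee\frac3D$, and so $\alpha_*=\frac1{3-\tau}$. If
$\tau\ge\frac52+\eta^+$, then $D>0$ and $\alpha_{qd}\ge\alpha_{dd}$, so $\alpha_*$ is the displayed
maximum. We have
\begin{gather*}
\tfrac3D\le2\iff\tau\le\tfrac52-\zeta,\qquad
\tfrac2{4-\tau}\le2\iff\tau\le3,\qquad
\tfrac4D\le2\iff\tau\le2-\zeta,\\
\tfrac2{4-\tau}\le\tfrac3D\iff\tau\le4+2\zeta,\qquad
\tfrac2{4-\tau}\le\tfrac4D\iff\tau\le4+\zeta.
\end{gather*}
Hence $\alpha_*$ equals $2$, $\frac3D$, $\frac2{4-\tau}$ and $\frac4D$, respectively, in the last
four regions of \eqref{eq:xifactor}. Substitution in \eqref{eq:xi} gives \eqref{eq:xifactor}.

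\subsection*{Application to the preferential attachment kernel}
Here $\alpha_{qd}=\infty$, $\alpha_{qi}>2$, $\alpha_{dd}=2\vee\frac3{1-\zeta}$ and
$\alpha_{di}=2\vee\frac4D$. Thus $\alpha_*=2$ if $\eta\le-\frac12$ or $\tau\le2-\eta$. In the other
three regions of \eqref{eq:xipa},
\[
\frac1{\alpha_*}=\max\Big\{\frac{3-\tau}2,\ \frac D4,\ \frac{1-\zeta}3\Big\}.
\]
The first term is at least the second exactly when $\tau\le2+\zeta$, and the second is at least the
third exactly when $\tau\le\frac{8+\zeta}3$. Since $\frac{8+\zeta}3$ lies between $3$ and
$2+\zeta$, we find that $\alpha_*$ equals $\frac4D$, $\frac3{1-\zeta}$ and $\frac2{3-\tau}$,
respectively. This gives \eqref{eq:xipa}.

\section{Proof of Theorems~\ref{thm:upper} and~\ref{thm:fast}}\label{sec:proofs}

Both proofs use that, for $q<\tau-1$,
\begin{equation}\label{eq:sum}
\frac1N\sum_jk_j^q\lesssim1,\qquad\text{and hence}\qquad
\frac1N\sum_j(k_i\vee k_j)(k_i\wedge k_j)^q\le\frac{k_i}N\sum_jk_j^{q\vee1}\lesssim k_i.
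\end{equation}
In particular, the expected degree $d_i=\sum_{j\ne i}p_{ij}$ satisfies $d_i\lesssim k_i$.
\medskip

In Sections~\ref{sec:balls} to~\ref{sec:count} we prove Theorem~\ref{thm:upper}. Put
$K=\lambda^{-\alpha}$. A vertex $i$ is now called a \emph{star} if $k_i>K$, and \emph{ordinary}
otherwise. By Lemma~\ref{lem:threshold}, for all small $\delta\in(0,1)$,
\begin{equation}\label{eq:sub}
R(k)\le\lambda^{2\delta}\qquad\text{for }1\le k\le K.
\end{equation}
Attempts now have rate $\nu=\lambda^{1+\delta}$, while $T$, $\theta$, $R$ and the words weak and
strong still refer to~$\lambda$. Fix an integer $L$, independent of $\lambda$, with
$\lambda^{\delta L/2}\le\lambda^2K^{2-\tau}$, and put $t_*=T(K)/\lambda$. Since $I_N$ is
nonincreasing, it suffices to show that
\begin{equation}\label{eq:goal}
\limsup_{N\to\infty}I_N(t_*)\lessapprox\lambda K^{2-\tau}.
\end{equation}

\subsection{Local approximation}\label{sec:balls}

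We first observe that, if there is a strong ordinary vertex, then every vertex $i$ satisfies
\begin{equation}\label{eq:pi}
\pi_i:=\sum_{j\neq i}\frac{p_{ij}}{\kappa_{ij}}\lesssim k_i^{1-\eta^+}.
\end{equation}
For $\eta\ge0$ this follows from $\kappa_{ij}\ge\kappa_i$. For $\eta<0$ we have
$\kappa_{ij}=\kappa_0(k_i\wedge k_j)^\eta$, so by \eqref{eq:sum} it suffices that
$\sigma-\eta<\tau-1$. A strong ordinary vertex can exist only if $\alpha_*>2$. For the factor kernel
$\alpha_{di}>2$ gives $\tau>2-\eta$, and for the preferential attachment kernel $\alpha_{dd}>2$
gives $\eta>-\frac12$. In both cases $\sigma-\eta<\tau-1$.

\begin{definition}
A recovery of $i$ at time $u$ is \emph{bridged} if some pair $\{i,j\}$ has two transmissions
$s<u<t$ in the same period with $t-s\le\Lambda/\kappa_{ij}$. An ordinary vertex $i$ is
\emph{regular}~if
\begin{itemize}
\item[(R1)] every interval of length $\Lambda/\kappa_i$ in $[0,t_*]$ contains an update of $i$, and
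\item[(R2)] every interval of length $\Lambda^2T(k_i)$ in $[0,t_*]$ contains a recovery of $i$,
and if $i$ is strong it contains one that is not bridged.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
The probability that a given ordinary vertex is not regular is negligible.
\end{lemma}

\begin{proof}
By a union bound over polynomially many intervals, it suffices to consider one interval of half the
stated length. Then (R1), and (R2) for weak $i$, are immediate. Let $i$ be strong and put
$h=\min\{1,\kappa_i^{-1},(4\lambda^2\Lambda\pi_i)^{-1}\}$. By \eqref{eq:pi},
\begin{equation}\label{eq:slot}
\frac1{\kappa_ih}=\max\Big\{\frac1{\kappa_i},\,1,\,\frac{4\lambda^2\Lambda\pi_i}{\kappa_i}\Big\}
\lesssim\Lambda T(k_i).
\end{equation}
The interval contains at least $\Lambda^2T(k_i)/(8h)$ disjoint slots of length $2h$. Independently
and with probability at least $\kappa_ih^2/4$, a slot has a recovery of $i$ in its first half and
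an update of $i$ in its second half. Given the vertex marks, the first recovery in such a slot is
bridged with probability at most
\[
\sum_{j\neq i} p_{ij}\cdot\frac{\nu\Lambda}{\kappa_{ij}}\cdot2\nu h\le\frac12.
\]
For different slots these events are conditionally independent, because the recoveries are
separated by updates of~$i$ and so lie in different periods. By \eqref{eq:slot}, the probability
that no slot contains an unbridged recovery is at most
$\exp(-\kappa_ih\Lambda^2T(k_i)/64)\le e^{-c\Lambda}$.
\end{proof}

Form a multigraph on the ordinary vertices by joining $i$ and $j$ once for every period of
$\{i,j\}$ that has a transmission in $[0,t_*]$. Let $\Ball(o)$ be the subgraph induced by the
vertices within distance $L$ of~$o$. We say that $\Ball(o)$ is \emph{tame} if it is a tree, in
particular without multiple edges, and all its vertices are regular.

\begin{lemma}\label{lem:tame}
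The quantity
$\limsup_{N\to\infty}\frac1N\sum_{o\text{ ordinary}}\P(\Ball(o)\text{ is not tame})$
is negligible.
\end{lemma}

\begin{proof}
Given the vertex marks, the edges of the multigraph are independent. The expected number of edges
between two given vertices is at most $\Theta/N$, where $\Theta=\beta t_*K^{1+\sigma}$ is
polynomial in $1/\lambda$. If $\Ball(o)$ is not a tree, then $o$ lies in a connected subgraph with
$r\le2L+1$ vertices and $r$ edges. The expected number of these is at most $C\Theta^{2L+1}/N$,
which tends to zero. Comparison with a branching process gives
$\E|\Ball(i)|^2\lesssim\Theta^{2L}$. The number of $o$ for which $\Ball(o)$ contains an irregular
vertex is at most $\sum_{i}|\Ball(i)|\one_{\{i\text{ irregular}\}}$. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:regular}, each summand has negligible expectation.
\end{proof}

\subsection{From infection paths to walks}

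\begin{definition}
A \emph{walk} is a sequence of vertices $\omega=(i_0,\dots,i_m)$, with $1\le m\le L$ and
consecutive entries distinct, such that
\begin{itemize}
\item[(W1)] the pairs $\{i_{r-1},i_r\}$, which may be repeated, are the edges of a tree;
\item[(W2)] no strong vertex appears twice;
\item[(W3)] $i_0,\dots,i_{m-1}$ are ordinary, and $i_m$ is a star or $m=L$.
\end{itemize}
\end{definition}

Consider step $r$, from $i=i_{r-1}$ to $j=i_r$. It is \emph{new} if $j$ has not appeared before,
and \emph{old} otherwise. An old step from a strong vertex is a \emph{bounce}. By (W1) and (W2) a
bounce reverses the preceding step and leads to a weak vertex. To each step we assign a time
allowance $h_r$ and a weight, as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|}\hline
\text{Step from $i$ to $j$}&\text{Allowance }h_r&\text{Weight}\\ \hline
\text{new}&\Lambda^2T(k_i)&Q_{ij}:=T(k_i)\,\theta(k_i\wedge k_j)\,p_{ij}\\
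\text{old, $i$ weak}&\Lambda^2&\nu\\
\text{bounce}&\Lambda/\kappa_{ij}&\nu/\kappa_{ij}\\ \hline
\end{array}
\]
We put $Q_{ii}=0$ and write $w(\omega)$ for the product of the weights. The walk is
\emph{realised} if there are times $0=t_0<t_1<\dots<t_m$ such that, for each $r\ge1$, the time
$t_r$ is a transmission of $\{i_{r-1},i_r\}$ and $t_r-t_{r-1}\le h_r$.

\begin{lemma}\label{lem:reduce}
If $o$ is ordinary, $\Ball(o)$ is tame and the infection started from $o$ is alive at time~$t_*$,
then some walk starting from $o$ is realised.
\end{lemma}

\begin{proof}
Since $\Ball(o)$ has no multiple edges, any two transmissions in $[0,t_*]$ along one of its edges
$\{i,j\}$ lie in the same period. By (R1) they are at most $\Lambda/\kappa_{ij}$ apart.

Take an infection path from $(o,0)$ that lasts until $t_*$, and stop it earlier if it reaches a
star or a vertex at distance $L$ from~$o$. Suppose that it leaves a strong vertex $i$ at time $s$
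and next returns at time~$t$. As $\Ball(o)$ is a tree, it leaves and returns along the same edge,
so every recovery of $i$ in $(s,t)$ is bridged. Replace this excursion by a stay at~$i$, and repeat
until no strong vertex is visited twice.

In the resulting path a stay at a weak vertex contains no recovery, and a stay at a strong vertex
contains only bridged ones. By (R2), every stay at a vertex $i$ lasts at most $\Lambda^2T(k_i)$. A
stay that ends with a bounce to $j$ lasts at most $\Lambda/\kappa_{ij}$, by the first paragraph.
Since $L\Lambda^2T(K)<t_*$, the path ends at a star or makes at least $L$ jumps. Discarding all
jumps after the $L$th leaves a realised walk.
\end{proof}

\begin{lemma}\label{lem:moment}
For every walk $\omega$ we have $\P(\omega\text{ is realised})\lessapprox w(\omega)$.
\end{lemma}

\begin{proof}
Call a step from $i$ to $j$ \emph{slow} if $\theta(k_i\wedge k_j)<\lambda$. Then $\eta<0$, both
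vertices are strong, the step is new, and $\kappa_{ij}=\kappa_0\theta(k_i\wedge k_j)$. If step $r$
is slow, round $t_r$ down to a multiple of $1/\kappa_{ij}$. This moves $t_r$ by at most
$1/\kappa_{ij}\lesssim T(k_i\wedge k_j)$. Neither this step nor the next one, if any, is a bounce,
so the displacement is less than half of their allowances. Hence, if $\omega$ is realised, there
are times $t_0=0,t_1,\dots,t_m\ge0$ with $|t_r-t_{r-1}|\le2h_r$ such that
\begin{itemize}[leftmargin=*]
\item for the steps that are not slow, the $t_r$ are distinct attempts of the corresponding pairs
and lie in open periods;
\item for a slow step from $i$ to $j$, the time $t_r$ is a multiple of $1/\kappa_{ij}$ and an open
period of $\{i,j\}$ meets $[t_r,t_r+1/\kappa_{ij})$.
\end{itemize}
We bound the expected number of such sequences. Fix the times, and keep the requirement of an open
period only for the new steps, which use distinct pairs. Conditioning on the vertex marks shows that
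these requirements are met with probability at most
\[
\E\Big[\prod_{r\text{ slow}}(1+Y_r)\Big]\prod_{r\text{ new}}p_{i_{r-1}i_r}
\lesssim\prod_{r\text{ new}}p_{i_{r-1}i_r}.
\]
Here $Y_r$ counts the updates of $i$ and $j$ in $[t_r,t_r+1/\kappa_{ij})$. It is Poisson with mean
at most two, so the expectation is bounded by H\"older's inequality and $m\le L$.

The attempts are independent of the periods and labels, and the expected number of tuples of
distinct attempts in a given set is its measure under the product of the intensities
$\nu\,\mathrm dt$. We may therefore integrate out $t_m,\dots,t_1$ in turn. A step that is not slow
contributes a factor of at most $4\nu h_r$. A slow step contributes the number of available
multiples of $1/\kappa_{ij}$, which is at most
$1+4\kappa_{ij}h_r\lesssim\theta(k_i\wedge k_j)h_r$. As $\nu\le\lambda$, the product of all factors
is at most $\Lambda^Cw(\omega)$.
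\end{proof}

\subsection{Summing over walks}\label{sec:count}

For $1\le k\le K$ define the score
\[
f(k)=T(k)\big(\lambda^{2-\delta}k+\theta(k)k^\sigma\big)\ge\lambda^2.
\]

\begin{lemma}\label{lem:score}
For every ordinary vertex $i$,
\[
\sum_{j\text{ star}}Q_{ij}\lesssim K^{2-\tau}f(k_i),\qquad
\frac1N\sum_{j\text{ ordinary}}f(k_j)\lessapprox\lambda,\qquad
\sum_{j\text{ ordinary}}Q_{ij}f(k_j)\lessapprox\lambda^\delta f(k_i).
\]
\end{lemma}

\begin{proof}
Write $k=k_i$ and $l=k_j$. If $j$ is a star, then $Q_{ij}\le\beta f(k)\,l/N$. The first bound
follows, since $\frac1N\sum_{j\text{ star}}k_j\lesssim K^{2-\tau}$.

For the other two we use $1/N=l^{1-\tau}/j$ and $\sum_{j\text{ ordinary}}1/j\lessapprox1$. By
\eqref{eq:sub},
\begin{equation}\label{eq:f}
l^{2-\tau}f(l)=\lambda^{-\delta}\Ri(l)+\Rd(l)\le2\lambda^\delta\qquad\text{for }l\le K.
\end{equation}
If $l\ge1/\lambda$, this gives $l^{1-\tau}f(l)\le2\lambda$. If $l<1/\lambda$, then $l$ is weak and
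$l^{1-\tau}f(l)=\lambda^{2-\delta}l^{2-\tau}+\lambda l^{1+\sigma-\tau}\le2\lambda$. This proves the
second bound. For the third it suffices to show that, for $k,l\in[1,K]$,
\begin{equation}\label{eq:master}
T(k)\,\theta(k\wedge l)\,(k\vee l)(k\wedge l)^\sigma\,l^{1-\tau}f(l)\le2\lambda^\delta f(k).
\end{equation}
For $l\ge k$ this follows from \eqref{eq:f}. For $l<k$ the left-hand side equals
\[
T(k)\,k\,\big(\lambda^{2-\delta}\Rd(l)+V(l)\big),\qquad\text{where }
V(l)=T(l)\theta(l)^2l^{1+2\sigma-\tau}.
\]
By \eqref{eq:sub} we have $\lambda^{2-\delta}\Rd(l)\le\lambda^2$ and
$V(k)=\Rd(k)\theta(k)k^{\sigma-1}\le\lambda^{2\delta}\theta(k)k^{\sigma-1}$. Thus
\eqref{eq:master} follows once we know that
\begin{equation}\label{eq:V}
V(l)\le\lambda^2\vee V(k)\qquad\text{for }1\le l<k\le K.
\end{equation}

Suppose first that $\theta(k)=\lambda$, and write $l=k^x$ with $x\in[0,1)$. Either $T(l)=1$, or $l$
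and $k$ are strong and $T(l)=\lambda^2l^{1-\zeta}\le(\lambda^2k^{1-\zeta})^x$. In both cases
$T(l)\le T(k)^x$. Hence $V(l)/\lambda^2\le(V(k)/\lambda^2)^x$, which gives \eqref{eq:V}.

Suppose now that $\theta(k)<\lambda$. Then $\eta<0$, $k$ is strong, and
$1>\Rd(k)=\lambda^2k\cdot k^{2+\sigma-\tau}$. This forces $\tau>2+\sigma$, so the kernel is the
factor kernel and $\tau>3$. For weak $l$ we get $V(l)=\lambda^2l^{3-\tau}\le\lambda^2$. For strong
$l$ we get $V(l)\le\lambda^2l^{4+\eta-\tau}$. This bound is monotone in $l$, and equals $\lambda^2$
at $l=1$ and $V(k)$ at $l=k$. Again \eqref{eq:V} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The proportion of stars is at most $K^{1-\tau}\le\lambda K^{2-\tau}$. By Lemmas~\ref{lem:tame},
\ref{lem:reduce} and~\ref{lem:moment}, the bound \eqref{eq:goal} therefore follows from
\begin{equation}\label{eq:walks}
\frac1N\sum_\omega w(\omega)\lessapprox\lambda K^{2-\tau}.
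\end{equation}
The \emph{shape} of a walk records its length $m$ and which of $i_0,\dots,i_m$ coincide. The number
of shapes depends only on $L$, so we may fix one. Root the tree of the walk at $i_0$, call the path
from $i_0$ to $i_m$ in this tree the \emph{spine}, and let $d\ge0$ be its length.

Let $j$ be a vertex off the spine, with parent $i$. The walk enters $j$ from $i$ and later steps
back, so $i$ is weak by (W2), and $j$ is ordinary. Assign to $j$ the weights of the new step into
$j$ and of the first step back to~$i$. For any weak $i$, their product summed over the possible
values of $j$ is at most
\[
\sum_{j\text{ weak}}\lambda p_{ij}\,\nu+\sum_{j\text{ strong ordinary}}\lambda p_{ij}\,
\frac\nu{\kappa_{ij}}\lesssim\lambda\nu k_i\le\lambda^\delta,
\]
where \eqref{eq:pi} applies unless the second sum is empty. Every bounce has now been assigned,
because a strong vertex that is left towards its parent is never visited again and so lies off the
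spine. The steps that remain are the $d$ new steps along the spine and old steps of weight
$\nu\le\lambda^{\delta/2}$. Summing out the vertices off the spine, starting from the leaves, shows
that the shape contributes to \eqref{eq:walks} at most a constant times
\[
\lambda^{\delta(m-d)/2}\cdot\frac1N\sum_{j_0,\dots,j_d}Q_{j_0j_1}\cdots Q_{j_{d-1}j_d}.
\]
Here $j_0,\dots,j_{d-1}$ are ordinary, and either $j_d$ is a star and $d\ge1$, or $j_d$ is ordinary
and $m=L$. By Lemma~\ref{lem:score}, the terms in which $j_d$ is a star contribute
$\lessapprox\lambda^{1+\delta(d-1)}K^{2-\tau}$. For the other terms we use $1\le\lambda^{-2}f(k_{j_d})$,
and Lemma~\ref{lem:score} shows that they contribute
\[
\lessapprox\lambda^{\delta(L-d)/2}\,\lambda^{\delta d-1}\le\lambda^{\delta L/2-1}\le\lambda K^{2-\tau},
\]
by the choice of $L$. This proves \eqref{eq:walks}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}

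The infection rate is again $\lambda\le1$. Call a transmission \emph{seen} if at least one of its
two vertices is infected just before it. We work in the filtration generated by the vertex marks and
the seen transmissions, to which $X$ is adapted. A pair is \emph{revealed} if its current period
has already had a seen transmission.

As a function of the states of the periods, the likelihood of an observed history is a product over
periods. A period without seen transmissions contributes the factor $1$ if it is closed and
$e^{-\lambda u}$ if it is open, where $u$ is the time for which it has had an infected vertex. By
Bayes' formula, the current period of an unrevealed pair $\{i,j\}$ is therefore open with
conditional probability at most~$p_{ij}$. Hence seen transmissions have intensity at most
$\lambda p_{ij}$ on an unrevealed pair, and at most $\lambda$ on a revealed one.

Let $n_i$ count how often a pair containing $i$ has become revealed since the last update of~$i$, or
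since time zero if there has been none. At most $n_i$ pairs containing $i$ are currently revealed.
Put
\[
r_i=1\wedge\frac{n_i}{\kappa_i},\qquad
a_i=1+\frac{2d_i}{\kappa_i(1\vee\kappa_i)},\qquad
b_i=a_i+\frac2{\kappa_i}\lesssim k_i^{(1-\zeta)^+},
\]
and give vertex $i$ the score
\[
\varphi_i=a_i\big(X(i)\vee r_i\big)+\frac{2r_i-r_i^2}{\kappa_i}\le b_i\big(X(i)\vee r_i\big).
\]
We bound the drift of $\varphi_i$.
\begin{itemize}[leftmargin=*]
\item \emph{Vertex $i$ is infected.} Its updates contribute at most $-r_i$, and its recoveries
contribute $-a_i(1-r_i)$. Pairs containing $i$ become revealed at total rate at most $d_i$, each
raising $r_i$ by at most $1/(1\vee\kappa_i)$. By the concavity of $2r-r^2$ they contribute at most
$(a_i-1)(1-r_i)$. The drift is thus at most $-1$.\smallskip
\item \emph{Vertex $i$ is healthy.} Its updates contribute at most $-\kappa_ia_ir_i-r_i$.
Transmissions on revealed pairs contribute at most $n_ia_i(1-r_i)\le\kappa_ia_ir_i$. A transmission
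on an unrevealed pair raises $\varphi_i$ by at most $b_i$. The drift is thus at most
$-r_i+\lambda b_i\sum_{j\neq i}p_{ij}X(j)$.
\end{itemize}

Next we choose numbers $s_i\ge1$ such that
\begin{equation}\label{eq:eigen}
\sum_{i\ne j}p_{ij}b_is_i\le Cs_j\qquad\text{for all }j.
\end{equation}
For the factor kernel take $s_i=k_i$. Then \eqref{eq:eigen} follows from \eqref{eq:sum}, because
$2+(1-\zeta)^+<\tau-1$. For the preferential attachment kernel the $b_i$ are bounded and
$\gamma<\frac12$. Taking $s_i=(N/i)^{1/2}$, we obtain \eqref{eq:eigen} from
\[
j^{\gamma-1}\sum_{i<j}i^{-\gamma-1/2}+j^{-\gamma}\sum_{i>j}i^{\gamma-3/2}\lesssim j^{-1/2}.
\]
Let $\lambda\le1/(2C)$ and $b=\max_ib_i\lesssim N^{\gamma(1-\zeta)^+}$. The drift of
$M_t=\sum_is_i\varphi_i$ is at most
\[
-\sum_is_i\big(X(i)\vee r_i\big)+\lambda C\sum_js_jX(j)
\le-\frac12\sum_is_i\big(X(i)\vee r_i\big)\le-\frac{M_t}{2b}.
\]
As $M_t\ge1$ before extinction, we get $\P(\Tex>t)\le\E M_t\le M_0e^{-t/(2b)}$, and hence
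$\E\Tex\le2b(1+\log M_0)$. Since $M_0$ is at most polynomial in $N$, Theorem~\ref{thm:fast}
follows. \qed

\end{document}
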